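\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mink}{Minkowski's second theorem}

\title{A Short Proof of Tointon's Bounds in the Discrete Analogue of
Minkowski's Second Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tointon bounded the number of lattice points in a convex body in terms of its
successive minima $\lambda_1\le\cdots\le\lambda_d$, using the squeezing lemma of
Tao and Vu. We prove his bounds, with and without symmetry, by a short induction
on the dimension that needs only Fubini's theorem. Inserting the
Brunn--Minkowski inequality at one step of the induction gives the stronger
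bound $\prod_i(2/\lambda_i+1)$, which is the conjecture of Betke, Henk and Wills
with the integer parts removed.
\end{abstract}

\section{Introduction}

Minkowski's second theorem says that a convex body with large successive minima
has small volume. A conjecture of Betke, Henk and Wills says, in an equally
precise way, that such a body has few lattice points. In this note we give a
simpler proof of the bounds that Tointon \cite{tointon} obtained towards this
conjecture, and then sharpen them.

We use the conventions of \cite{tointon}. Thus a \emph{convex body} is a convex
subset $K$ of $\R^d$ that is bounded and has an interior point, though it need
not be closed, and $K$ is \emph{origin symmetric} when $K=-K$. Its
\emph{successive minima} with respect to a full-rank lattice $\Lambda<\R^d$ are
the numbers
\[
\lambda_i=\inf\{\lambda>0:\tfrac\lambda2(K-K)\text{ contains $i$ linearly
independent elements of }\Lambda\},\qquad 1\le i\le d.
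\]
In the statements below, $K$, $\Lambda$ and $\lambda_i$ always have this meaning.

\begin{mink}
We have $\vol(K)\le\det\Lambda\cdot\prod_{i=1}^d(2/\lambda_i)$.
\end{mink}

The discrete version was proposed in \cite{bhw} for origin-symmetric bodies, and
in \cite{malikiosis} for all convex bodies.

\begin{conjecture}[Betke, Henk and Wills; Malikiosis]\label{conj}
We have
\[
\#(K\cap\Lambda)\le\prod_{i=1}^d\left\lfloor\frac2{\lambda_i}+1\right\rfloor.
\]
\end{conjecture}

The conjecture is known for $d\le3$ \cite{bhw,malikiosis}. In arbitrary
dimension, Henk \cite{henk} proved the symmetric case with an extra factor of
$2^{d-1}$. Malikiosis \cite{malikiosis} lowered this factor to
$\frac4e(40/9)^{(d-1)/3}$, and obtained $\frac4e\,3^{(d-1)/2}$ without symmetry.
Freyer and Lucas \cite{freyer-lucas} proved the bound $\prod_i(2/\lambda_i+d)$,
which Wang and Xue \cite{wang-xue} have recently improved to
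\begin{equation}\label{eq:wx}
\#(K\cap\Lambda)\le\prod_{i=1}^d\left(\frac2{\lambda_i}+i\right).
\end{equation}

Our subject is the following pair of theorems from \cite{tointon}. The first
concerns symmetric bodies.

\begin{theorem}[Tointon]\label{thm:sym}
Let $K$ be origin symmetric, and let $k$ be the number of indices $i$ with
$\lambda_i\le1$. If $k=0$ then $K\cap\Lambda=\{0\}$. If $k\ge1$ then
\begin{equation}\label{eq:tointon}
\#(K\cap\Lambda)\le\frac{2^k(1+\frac{\mu_k}2)^k}{\mu_1\cdots\mu_k}
\end{equation}
whenever $0<\mu_1\le\cdots\le\mu_k$ and $\mu_i\le\lambda_i$ for all $i\le k$.
\end{theorem}

The second drops the symmetry, and raises the threshold defining $k$.

\begin{theorem}[Tointon]\label{thm:asym}
Let $K$ be any convex body, and let $k$ be the number of indices $i$ with
$\lambda_i\le2$. If $k=0$ then $K$ has at most one lattice point. If $k\ge1$
then \eqref{eq:tointon} holds whenever $0<\mu_1\le\cdots\le\mu_k$ and
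$\mu_i\le\lambda_i$ for all $i\le k$.
\end{theorem}

Tointon reduces to the case $k=d$ and constructs a large subset of
$\frac{\mu_d}2K$ whose lattice translates are disjoint. This takes $d-1$
applications of the squeezing lemma of Tao and Vu \cite[Lemma~3.31]{tao-vu},
with the volume and the difference set controlled at each stage. He then notes
that the translates by points of $K\cap\Lambda$ all lie in
$(1+\frac{\mu_d}2)K$.

We keep this last observation, but do without the construction and the squeezing
lemma. We translate the whole of $\frac{\mu_d}2K$, let the translates overlap,
and bound the volume of their union directly (Lemma~\ref{lem:slicing}). The
geometric ideas behind that bound, disjointness of layers and the use of
convexity within slices, come from Minkowski's own proof of his second theorem as
presented by Henk \cite[\S3]{henk}. There the translates are indexed by a large
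box of lattice points, and consecutive dilates of $K$ are compared by means of
auxiliary linear maps. Stating the bound under a hypothesis that passes to
slices lets one induction on the dimension replace those comparisons.

One step of this induction is wasteful. Using the Brunn--Minkowski inequality at
that step gives the following bound, which appears to be new.

\begin{theorem}\label{thm:new}
With $K$ and $k$ as in either Theorem~\ref{thm:sym} or Theorem~\ref{thm:asym},
we have
\[
\#(K\cap\Lambda)\le\prod_{i=1}^k\left(\frac2{\lambda_i}+1\right).
\]
\end{theorem}

This implies \eqref{eq:wx}, and it implies \eqref{eq:tointon} because
$2/\lambda_i+1\le(2+\mu_k)/\mu_i$. It also proves Conjecture~\ref{conj} whenever
$2/\lambda_1,\ldots,2/\lambda_k$ are integers, although it does not settle the
conjecture in general. The proof of Theorems~\ref{thm:sym} and~\ref{thm:asym}
comes first, and uses neither Theorem~\ref{thm:new} nor the Brunn--Minkowski
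inequality.

\section{Proof of the theorems}

Given numbers $0<t_1\le\cdots\le t_n$ and a set $L\subseteq\R^n$, call a set
$X\subseteq\R^n$ \emph{$L$-separated} if, for each $i$,
\[
x-y\notin t_i(L-L)\qquad\text{for all $x,y\in X$ with $x_i\ne y_i$.}
\]
In other words, $x+t_iL$ and $y+t_iL$ are disjoint when $x$ and $y$ differ in
the $i$th coordinate. We write $\vol$ for Lebesgue measure in the ambient space,
and regard $\R^0$ as a point of volume $1$.

\begin{lemma}[slicing lemma]\label{lem:slicing}
Let $0<t_1\le\cdots\le t_n\le t$, let $L\subseteq\R^n$ be bounded, open and
convex, and let $X\subseteq\R^n$ be finite and $L$-separated. Then
\[
\vol(X+tL)\ge t_1\cdots t_n\,\#X\,\vol(L).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $A\subseteq\R^n$, let
$A_h=\{u\in\R^{n-1}:(u,h)\in A\}$ be its slice at height $h$. By separation in
the last coordinate, $X+t_nL$ is the disjoint union over $a$ of the sets
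$(X_a\times\{a\})+t_nL$. The slice of such a set at height $a+t_nh$ is
$X_a+t_nL_h$, so Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\vol(X+t_nL)=t_n\sum_a\int_\R\vol(X_a+t_nL_h)\,dh.
\end{equation}
Since $(L_h-L_h)\times\{0\}\subseteq L-L$, every $X_a$ is $L_h$-separated with
respect to $t_1,\ldots,t_{n-1}$. By induction, the integrand is therefore at
least $t_1\cdots t_{n-1}\,\#X_a\,\vol(L_h)$, which proves the lemma for $t=t_n$.
For $t>t_n$, convexity of $L$ gives
\begin{equation}\label{eq:convex}
X+tL=(X+t_nL)+(t-t_n)L,
\end{equation}
and this set contains a translate of $X+t_nL$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:asym}]
It is enough to treat open $K$. Indeed, dilating the interior of $K$ by
$1+\varepsilon$ about one of its points (the origin, in the symmetric case) gives
an open body that contains $K$ and has successive minima
$\lambda_i/(1+\varepsilon)$. For small $\varepsilon>0$ it has the same $k$, so we
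can apply the result to it with $\mu_i/(1+\varepsilon)$ and let
$\varepsilon\to0$. There is nothing to prove if $X=K\cap\Lambda$ is empty, so we
may also suppose that $0\in K$, after a lattice translation in the case of
Theorem~\ref{thm:asym}.

Let $\|\cdot\|$ be the norm with open unit ball $\frac12(K-K)$. Starting from
$V_0=\{0\}$, let $v_i$ be a shortest vector of $\Lambda\setminus V_{i-1}$, and
put $V_i=\Span(v_1,\ldots,v_i)$. The vectors $v_1,\ldots,v_i$ are independent and
have norm at most $\|v_i\|$, so $\|v_i\|\ge\lambda_i$. Thus
\begin{equation}\label{eq:flag}
\|v\|\ge\lambda_i\qquad\text{for all }v\in\Lambda\setminus V_{i-1}.
\end{equation}
Points of $K$ have norm less than $2$, and less than $1$ in the symmetric case,
so \eqref{eq:flag} and the definition of $k$ give $X\subseteq V_k$. This disposes
of the case $k=0$.

For $k\ge1$, identify $V_k$ with $\R^k$ using the basis $v_1,\ldots,v_k$, and put
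$L=K\cap V_k$ and $t_i=\mu_i/2$. Then $L$ is an open convex body in $\R^k$
containing $X$. If $x,y\in X$ and $x_i\ne y_i$ then $\|x-y\|\ge\lambda_i\ge\mu_i$
by \eqref{eq:flag}, whereas every element of $t_i(L-L)$ has norm less than
$\mu_i$. Hence $X$ is $L$-separated. Since $X+t_kL\subseteq(1+t_k)L$,
Lemma~\ref{lem:slicing} gives
\[
t_1\cdots t_k\,\#X\,\vol(L)\le\vol(X+t_kL)\le(1+t_k)^k\vol(L),
\]
and dividing by $t_1\cdots t_k\vol(L)$ yields \eqref{eq:tointon}.
\end{proof}

The wasteful step was discarding the summand $(t-t_n)L$ in \eqref{eq:convex}. To
prove Theorem~\ref{thm:new} we retain it, and use the Brunn--Minkowski inequality
\cite[Theorem~4.1]{gardner} in the following form: if $n\ge1$ and
$A,B\subseteq\R^n$ are non-empty bounded open sets, not necessarily convex, then
\[
\vol(A+B)^{1/n}\ge\vol(A)^{1/n}+\vol(B)^{1/n}.
\]

\begin{lemma}\label{lem:bm}
In the setting of Lemma~\ref{lem:slicing}, suppose also that
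$\varnothing\ne X\subseteq M$, where $M\subseteq\R^n$ is bounded, open and convex
and $X$ is $M$-separated. Put $\delta=\#X\prod_{i=1}^n\frac{t_i}{1+t_i}$. Then
\[
\delta\le1\qquad\text{and}\qquad\vol(X+tL)\ge\delta(1+t)^n\vol(L).
\]
\end{lemma}

\begin{proof}
We again use induction from the trivial case $n=0$, and we may suppose that
$L\ne\varnothing$. Each non-empty $X_a$ lies in $M_a$, and is both
$M_a$-separated and $L_h$-separated for every $h$. The induction hypothesis
therefore applies to the integrand in \eqref{eq:fubini}, and gives
\[
\vol(X+t_nL)\ge t_n(1+t_n)^{n-1}\,\#X\,\vol(L)\prod_{i=1}^{n-1}\frac{t_i}{1+t_i}
=\delta(1+t_n)^n\vol(L).
\]
The same holds with $M$ in place of $L$. As $X+t_nM\subseteq(1+t_n)M$ and
$\vol(M)>0$, it follows that $\delta\le1$. Finally, for $t>t_n$, the
Brunn--Minkowski inequality applied to \eqref{eq:convex} gives
\[
\left(\frac{\vol(X+tL)}{\vol(L)}\right)^{1/n}
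\ge\delta^{1/n}(1+t_n)+(t-t_n)\ge\delta^{1/n}(1+t),
\]
where the last step uses $\delta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Make the same reductions as in the proof of Theorems~\ref{thm:sym}
and~\ref{thm:asym}, and define $X$, $L$ and $t_i$ as there, with
$\mu_i=\lambda_i$. We saw that $X\subseteq L$ and that $X$ is $L$-separated, so
Lemma~\ref{lem:bm} applies with $n=k$ and $M=L$. The conclusion $\delta\le1$ says
that $\#X\le\prod_{i=1}^k(1+1/t_i)=\prod_{i=1}^k(1+2/\lambda_i)$.
\end{proof}

\end{document}
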